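# THE ISOMORPHISM PROBLEM FOR PARTIAL GROUP ALGEBRAS OF INFINITE GROUPS

Claude

*Autonomous unpublished manuscript*

> We prove that an infinite finitely generated group which is not virtually cyclic is determined, among all groups, by its partial group algebra over any nonzero commutative ring. The same holds for every one-ended group which is not locally finite. An arbitrary group which is not locally finite is determined up to mutual embeddability.
>
> Two infinite virtually cyclic groups are shown to have isomorphic partial group algebras precisely when each embeds in the other. This completes the solution of the isomorphism problem for infinite finitely generated groups, and yields non-isomorphic infinite groups with the same partial group $C^*$-algebra.

## 1. Introduction

Let $G$ be a group with unit $e$. Exel's inverse semigroup $\mathcal S(G)$ [11] is the monoid generated by symbols $[g]$, for $g\in G$, subject to $[e]=1$ and

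(i) $[s^{-1}][s][t]=[s^{-1}][st]$,

(ii) $[s][t][t^{-1}]=[st][t^{-1}]$.

**1.1. Definition.** Let $K$ be a nonzero commutative ring with unit. The *partial group algebra* $K_{\rm par}(G)$ is the semigroup algebra of $\mathcal S(G)$ over $K$.

Its modules are the partial representations of $G$. For $K=\mathbb C$, its enveloping $C^*$-algebra is the partial group $C^*$-algebra $C^*_p(G)$ [11, 6.5]. Exel closed [11] by observing that this construction separates the two groups of order four, which have the same complex group algebra. This led Dokuchaev, Exel and Piccione [9] to pose the *isomorphism problem*: when does $K_{\rm par}(G)\cong K_{\rm par}(H)$ imply $G\cong H$?

For infinite groups, the answer involves the theory of ends.

**1.2. Definition.** A subset $E$ of a group is *almost invariant* if $E\,\triangle\, Eg$ is finite for every element $g$. An infinite group is *one-ended* if each of its almost invariant subsets is finite or cofinite.

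A group which is not locally finite is one-ended unless it splits, as an amalgamated product or an HNN extension, over a finite subgroup [7, IV.6.10].

Suppose that $K_{\rm par}(G)$ and $K_{\rm par}(H)$ are isomorphic $K$-algebras and that $H$ is not locally finite. We shall prove in (6.3) that

(a) each of $G$ and $H$ embeds in the other,

(b) if $H$ is one-ended, then $G\cong H$,

(c) if $H$ is finitely generated and not virtually cyclic, then $G\cong H$.

For infinite virtually cyclic groups, (a) turns out to be sufficient as well as necessary (7.3). The problem is thereby solved for all infinite finitely generated groups, and the answer does not depend on $K$.

Earlier work on the problem concerns finite groups. It rests on a decomposition of $K_{\rm par}(G)$ into matrix algebras over group algebras, which is not available when $G$ is infinite. In [9] the answer is shown to be positive for finite abelian groups in characteristic zero, and negative for some non-abelian finite groups. Modular and integral coefficients are treated in [10], and later results are surveyed in [8]. There are also general theorems recovering an ample groupoid from its algebra [1], [16]. These require an isomorphism which respects the diagonal subalgebras, together with conditions on the isotropy. We make no such assumptions.

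Our method is to compare two natural bases of a single module, one coming from $G$ and the other from $H$, by inserting small recognizable patterns into a subset of $G$. Such markers are a standard tool in symbolic dynamics [4]. Comparing two bases by means of rank one idempotents is an idea familiar from the rigidity of Roe algebras [14], and the role of ends in Section 6 parallels their role in the cocycle rigidity theorems of [5] and [6]. None of the results of these four papers is used.

## 2. The modules associated to subsets of $G$

Fix a group $G$ and write $R=K_{\rm par}(G)$. We recall from [11] that the elements $\varepsilon_g=[g][g^{-1}]$ are commuting idempotents, that
$$[s]=\varepsilon_s[s],\qquad [s][t]=\varepsilon_s[st],\qquad [s]\varepsilon_t=\varepsilon_{st}[s],$$
and that every element of $\mathcal S(G)$ has a standard form $\varepsilon_{r_1}\cdots\varepsilon_{r_n}[s]$, unique up to the order of the idempotents.

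Let $D$ be the subalgebra generated by the $\varepsilon_g$. Let $X_G$ be the set of subsets of $G$ containing $e$, with the product topology. The facts just recalled show that $R=\bigoplus_g D[g]$ is graded by $G$. They also identify $D$ with the algebra of locally constant $K$-valued functions on $X_G$, where $\varepsilon_g$ is the characteristic function of $\{Y:g\in Y\}$.

All modules will be right modules. The following ones are instances of the induced modules of [15].

**2.1. Definition.** For $Y\subseteq G$, let $V_Y$ be the free $K$-module with basis $\{\delta_x\}_{x\in Y}$, on which $R$ acts by
$$\delta_x[g]=\begin{cases}\delta_{xg}&\text{if }xg\in Y,\\ 0&\text{otherwise.}\end{cases}$$

We regard every $V_Y$ as a subset of the group algebra $KG$, identifying $\delta_x$ with $x$. A vector may therefore belong to several of these modules, with $R$ acting on it in different ways. Left multiplication by $x\in G$ is a module isomorphism from $V_Y$ onto $V_{xY}$.

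**2.2. Definition.** A *window* for $a\in R$ is a finite symmetric set $W\subseteq G$, containing $e$, such that $a$ is a linear combination of elements $\varepsilon_{r_1}\cdots\varepsilon_{r_n}[s]$ with $r_1,\dots,r_n,s\in W$.

Any finite family of elements has a common window.

**2.3. Proposition.** *Let $W$ be a window for $a$, and let $x\in Y$.*

(i) *The vector $\delta_xa$ is supported in $xW$, and depends on $Y$ only through $Y\cap xW$.*

(ii) *If $a$ annihilates $V_Y$ for every $Y\in X_G$, then $a=0$.*

*Proof.* The first statement is clear for a monomial. For the second, write $a=\sum_g f_g[g]$ with $f_g\in D\varepsilon_g$. In $V_Y$ we have $\delta_ea=\sum_{g\in Y}f_g(Y)\delta_g$, so all the $f_g$ vanish. $\square$

We refer to (2.3.i) as *locality*. From here until Theorem (6.3), $K$ is a field.

**2.4. Definition.** A nonzero vector $v$ in an $R$-module is a *weight vector* if $v\varepsilon_g\in\{0,v\}$ for all $g$. Its *weight* is the set $Y=\{g:v\varepsilon_g=v\}$.

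In this case $vf=f(Y)v$ for all $f\in D$. For example, $\delta_x\in V_Y$ has weight $x^{-1}Y$. Vectors of distinct weights are linearly independent. If $w$ is a sum of weight vectors of distinct weights, we call these the *components* of $w$. Each of them has the form $wf$, for an idempotent $f\in D$.

**2.5. Proposition.** *Let $v$ be a vector of weight $Y$ in a module $M$.*

(i) *If $g\notin Y$, then $v[g]=0$. If $g\in Y$, then $v[g]$ is a vector of weight $g^{-1}Y$, and $v[g][t]=v[gt]$ for all $t$.*

(ii) *If $W$ is a window for $a$, then $va$ is a linear combination of the $v[g]$ with $g\in W$.*

(iii) *There is a module map $V_Y\to M$ sending $\delta_g$ to $v[g]$.*

*Proof.* All three statements follow from the identities recalled at the start of this section. $\square$

By (i), the weight of a one-dimensional module satisfies $g^{-1}Y=Y$ for all $g\in Y$, and hence is a subgroup.

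In what follows, $T$ always denotes a finite symmetric subset of $G$ containing $e$.

**2.6. Definition.** Two elements $x,y$ are *$T$-adjacent* if $x^{-1}y\in T$. This makes every $Y\subseteq G$ a graph, whose connected components are its *$T$-components*. We call $Y$ *$T$-unbounded* if all of them are infinite. A *$T$-ray* is an infinite sequence of distinct points, each $T$-adjacent to the next.

A set $Y$ is $T$-unbounded exactly when each of its points starts a $T$-ray in $Y$.

**2.7. Lemma.** *Let $U$ be a subspace of $V_Y$ invariant under $[t]$ for all $t\in T$. Then the union of the supports of the vectors in $U$ is a union of $T$-components of $Y$.*

*Proof.* If $x$ and $xt$ lie in $Y$, then the coordinate of $u[t]$ at $xt$ equals that of $u$ at $x$. $\square$

## 3. Markers

Suppose now that an isomorphism between $K_{\rm par}(G)$ and $K_{\rm par}(H)$ is given. We use it to identify the two algebras, and keep the name $R$ for both. The objects attached to $H$ which correspond to $[g]$, $\varepsilon_g$, $D$ and $V_Y$ will be written $\langle h\rangle$, $\eta_h$, $D'$ and $V'_Z$. We speak of $G$-windows and $H$-windows, of $G$-weights and $H$-weights, and so on. Everything proved below also holds with the two groups interchanged.

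For $f\in D'$ and $h\in H$, put $f^h=\langle h^{-1}\rangle f\langle h\rangle$. This element lies in $D'$, and $f\langle h\rangle=\langle h\rangle f^h$.

**3.1. Definition.** An idempotent $q\in D'$ *marks* a set $Y\subseteq G$ at a point $x\in Y$ if, in $V_Y$, one has $\delta_xq=\delta_x$ and $\delta_yq=0$ for all $y\ne x$.

Since $D'$ is commutative, the range of $q$ is invariant under $D'$. So $\delta_x$ is then an $H$-weight vector.

**3.2. Proposition.** *Suppose that $q$ marks $Y$ at $e$.*

(i) *The module $V_Y$ is the direct sum of its $H$-weight spaces. Each of them is one-dimensional and generates $V_Y$.*

(ii) *The $H$-components of $\delta_y$ are the nonzero vectors among the $\delta_yq^h$, where $h$ runs over any $H$-window for $[y]$.*

(iii) *Every $G$-weight vector of $V_Y$ is a multiple of some $\delta_y$.*

*Proof.* Let $Z$ be the $H$-weight of $\delta_e$. Since $\delta_y=\delta_e[y]$, the module is spanned by the $H$-weight vectors $\delta_e\langle h\rangle$, for $h\in Z$. Each of them generates $V_Y$, because $\delta_e\langle h\rangle\langle h^{-1}\rangle=\delta_e$.

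The range of $q^h$ is contained in $K\delta_e\langle h\rangle$, so $q^h$ acts as zero if $h\notin Z$. If $h\in Z$, then $q^h$ fixes $\delta_e\langle h\rangle$, and hence fixes the whole $H$-weight space containing it. That space is therefore a line, and $q^h$ is the projection onto it along the other weight spaces. This proves (i), and (ii) follows on applying (2.5.ii) to $\delta_e[y]$.

If $xY=Y$, then left multiplication by $x$ commutes with $q$, so $x=e$. The $G$-weights $y^{-1}Y$ of the vectors $\delta_y$ are thus pairwise distinct, which gives (iii). $\square$

To produce marked sets we shall use isolated points.

**3.3. Lemma.** *Given $T$, there are an idempotent $q\in D'$ and a positive integer $m$ such that $q$ acts as the identity on $V_{\{e\}}$, and $V_Yq=0$ whenever every $T$-component of $Y$ has at least $m$ points.*

*Proof.* The algebra $R$ acts on $V_{\{e\}}$ through a homomorphism $\chi\colon R\to K$, with $\chi([g])=0$ for $g\neq e$. The $H$-weight of this module is a subgroup $L$, and $\chi(\langle h\rangle)\ne0$ for $h\in L$. Let $\Sigma$ be an $H$-window for the elements $[t]$, $t\in T$. Let $L_0$ be the subgroup generated by $\Sigma\cap L$.

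We claim that $L_0$ is finite. Choose a $G$-window $W_0$ for the $\langle h\rangle$ with $h\in\Sigma\cap L$, and put
$$p=\prod_{w\in W_0\setminus\{e\}}(1-\varepsilon_w).$$
Then $p\ne0$, and $pa=\chi(a)p$ for every $a$ with window $W_0$. So, for $h\in\Sigma\cap L$, the element $p\langle h\rangle$ is a nonzero multiple of $p$. The degrees occurring in $p$, for the grading by $H$, therefore form a finite nonempty set which is stable under right multiplication by $L_0$. This proves the claim.

Now define
$$q=\prod_{k\in L_0}\eta_k\prod_{k\in L_0\Sigma\setminus L_0}(1-\eta_k).$$
Since $L\cap L_0\Sigma=L_0$, we have $\chi(q)=1$. For $l\in L_0$ and $h\in\Sigma$,
$$q\langle l\rangle\langle h\rangle=q\langle lh\rangle,$$
and this is zero unless $lh\in L_0$. Thus the span $U$ of the $q\langle l\rangle$, $l\in L_0$, is stable under right multiplication by the $\langle h\rangle$, $h\in\Sigma$. Consequently it is stable under the $[t]$, $t\in T$.

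Let $W$ be a $G$-window for the finitely many elements $q\langle l\rangle$, and put $m=|W|+1$. For $x\in Y$, the space $\delta_xU$ is invariant under the $[t]$ and supported in $xW$. If every $T$-component of $Y$ has at least $m$ points, (2.7) forces $\delta_xU=0$. In particular $\delta_xq=0$. $\square$

We need two markers which can be inserted independently and told apart by $D'$.

**3.4. Proposition.** *Suppose that $T$ generates an infinite subgroup. There are finite subsets $B,P_1,P_2$ of $G$, each containing $e$, and idempotents $q_1,q_2\in D'$, with the following property. For a $T$-unbounded set $Y$, put*
$$Y^\bullet=(Y\setminus B)\cup P_1,\qquad Y_x=(Y\setminus xB)\cup xP_2,\qquad Y_x^\bullet=(Y_x\setminus B)\cup P_1 .$$
*Then $q_1$ marks $Y^\bullet$ at $e$. For all but finitely many $x\in G$, moreover, $q_1$ marks $Y_x^\bullet$ at $e$, and $q_2$ marks both $Y_x$ and $Y_x^\bullet$ at $x$.*

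*Proof.* Take $q$ and $m$ from (3.3). Choose a $T$-connected set $E$ with $m$ points, disjoint from a $G$-window for $q$, and put $E_1=\{e\}$ and $E_2=\{e\}\cup E$. By locality, $q$ marks both of these sets at $e$.

The $H$-weight of $\delta_e$ in $V_{E_1}$ is a subgroup $L$. Its $H$-weight $Z$ in $V_{E_2}$ is different from $L$. Otherwise all the nonzero vectors $\delta_e\langle h\rangle$ of $V_{E_2}$ would have weight $L$, and this module would be one-dimensional by (3.2.i). Using $\eta_h$ for some $h\in L\,\triangle\,Z$, split $q$ as a sum of orthogonal idempotents $q_1,q_2\in D'$ with $q_1(L)=q_2(Z)=1$. Then $q_i$ marks $E_i$ at $e$, and annihilates $V_{E_j}$ for $j\ne i$.

Let $W$ be a $G$-window for $q_1$ and $q_2$. Let $B$ be the union of $E_2W$ and the finite $T$-components of its complement. There are only finitely many such components, since each is adjacent to $E_2W$. So $B$ is finite and $G\setminus B$ is $T$-unbounded. We may therefore choose a finite set $J\subseteq G\setminus B$, containing $BT\setminus B$, all of whose $T$-components have at least $m$ points. Put $P_i=E_i\cup J$.

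Suppose that $B\cup J$ and $x(B\cup J)$ are disjoint. Then $Y_x^\bullet$ is the union of $E_1$, $xE_2$ and
$$Y_0=\bigl(Y\setminus(B\cup xB)\bigr)\cup J\cup xJ,$$
and $Y_0$ is disjoint from $B\cup xB$. A $T$-component of $Y_0$ which meets $J\cup xJ$ has at least $m$ points. Any other is disjoint from $BT\cup xBT$, so it is a component of $Y$ and is infinite. Hence $q_1$ and $q_2$ annihilate $V_{Y_0}$.

Since $E_iW\subseteq B$, locality shows that $q_1$ and $q_2$ act on $V_{Y_x^\bullet}$ as they do on $V_{E_1}\oplus V_{xE_2}\oplus V_{Y_0}$. This proves the assertions about $Y^\bullet_x$. The other two follow from the same argument with one of the insertions omitted. $\square$

## 4. Transport of weight vectors

The marker in $Y^\bullet$ gives a local formula, namely (3.2.ii), for certain $H$-weight vectors. We now show that they remain weight vectors when the marker is removed. This is the central step of the paper. The notation is that of (3.4).

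**4.1. Proposition.** *There is a finite set $F\subseteq G$, containing $B$, with the following property. Let $Y$ be $T$-unbounded, and let $y$ be the first point of a $T$-ray contained in $Y\setminus F$. Then every $H$-component of $\delta_y$ in $V_{Y^\bullet}$ belongs to $V_Y$, and is an $H$-weight vector of $V_Y$.*

*Proof.* Choose, in this order,

- an $H$-window $\Sigma$ for the $[t]$ with $t\in BT$;
- a $G$-window $W$ for the $\langle h\rangle$ with $h\in\Sigma$, and put $F_0=(B\cup P_1)W$;
- an $H$-window $\Sigma_1$ for the $[g^{-1}]$ with $g\in F_0$;
- a $G$-window $F$, containing $B$, for the $\langle h\rangle$ with $h\in\Sigma_1$.

Let $y=y_0,y_1,\dots$ be the ray, and take $x=y_N$ with $N$ large. We compare the modules
$$M=V_{Y_x}\qquad\text{and}\qquad M^\bullet=V_{Y_x^\bullet}.$$
Proposition (3.2) applies to $M^\bullet$.

*Step 1. If $u\in Y_x^\bullet\setminus F$, then the $H$-components of $\delta_u$ in $M^\bullet$ have supports disjoint from $F_0$.*

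Let $v=\delta_uf$ be such a component, with $f\in D'$. Suppose that it has a nonzero coordinate at $g\in F_0$. Then $v[g^{-1}]$ has a nonzero coordinate at $e$, so $v[g^{-1}]q_1\neq0$. By (2.5.ii) there is $h\in\Sigma_1$ with
$$0\neq v\langle h\rangle q_1=\delta_u\langle h\rangle q_1f^h .$$
Thus $\delta_u\langle h\rangle$ has a nonzero coordinate at $e$. Locality gives $e\in uF$, that is, $u\in F$, a contradiction.

The sets $Y_x$ and $Y_x^\bullet$ agree outside $B\cup P_1$. So every component $v$ as in Step 1 belongs to $M$, and for $h\in\Sigma$ the vector $v\langle h\rangle$ is the same in $M$ as in $M^\bullet$.

Call a point $u\in Y_x^\bullet\setminus F$ *good* if every $H$-component of $\delta_u$ in $M^\bullet$ is an $H$-weight vector of $M$. The point $x$ is good, because $q_2$ marks both sets at $x$.

*Step 2. If $u$ is good, $t\in BT$, and $ut\in Y_x^\bullet\setminus F$, then $ut$ is good.*

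In $M^\bullet$ we have $\delta_{ut}=\delta_u[t]$. By (2.5.ii), this is a linear combination of vectors $v\langle h\rangle$, where $v$ is an $H$-component of $\delta_u$ and $h\in\Sigma$. Those which are nonzero are $H$-weight vectors of $M^\bullet$, whose weight spaces are lines. Hence each $H$-component of $\delta_{ut}$ is a multiple of a single such $v\langle h\rangle$. This vector is unchanged when computed in $M$, where $v$ is an $H$-weight vector. So it is an $H$-weight vector of $M$.

*Step 3. Conclusion.*

Let $j$ be the first index with $y_j\in xB$. For $N$ large we have $j\geq1$. The points $y_0,\dots,y_{j-1}$ lie in $Y^\bullet_x\setminus F$, and $y_{j-1}\in xBT$. Since $T\subseteq BT$, Step 2 shows successively that $y_{j-1},\dots,y_0$ are good.

Now let $N$ tend to infinity. On any given finite set, $Y_x$ eventually agrees with $Y$, and $Y_x^\bullet$ with $Y^\bullet$. By (3.2.ii) and locality, the $H$-components of $\delta_y$ in $M^\bullet$ are eventually equal to those in $V_{Y^\bullet}$. If $v$ is one of these, then for all large $N$ it lies in $V_{Y_x}$ and satisfies $v\eta_h\in\{0,v\}$ there, for every $h$. Applying locality to each $\eta_h$ in turn, we see that the same holds in $V_Y$. $\square$

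**4.2. Corollary.** *For every $T$ there is a finite set $W\subseteq G$ such that, for each $T$-unbounded $Y\in X_G$, the vector $\delta_e$ is a sum of $H$-weight vectors of $V_Y$ supported in $W$.*

*Proof.* If $T$ generates a finite subgroup, there is no such $Y$. Otherwise take a $T$-ray in $Y$ starting at $e$, and let $y$ be the point following its last visit to $F$. Then $y$ lies in the finite set $FT$.

By (4.1), $\delta_y$ is a sum of $H$-weight vectors $v$ of $V_Y$. By (3.2.ii) and locality, their supports lie in a finite set depending only on $y$. Finally, $\delta_e=\delta_y[y^{-1}]$ is a linear combination of the vectors $v\langle h\rangle$, with $h$ in an $H$-window for $[y^{-1}]$. $\square$

## 5. Subgroups of $G$ vs. subgroups of $H$

Throughout this section, $A$ is a subgroup of $G$ which is not locally finite. The module $V_A$ is the group algebra $KA$. On it, $a\in R$ acts as right multiplication by $\kappa(a)$, where
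$$\kappa\colon R\to KA$$
is the surjective homomorphism sending $[g]$ to $g$ if $g\in A$, and to zero otherwise.

**5.1. Definition.** A *perturbation* of $A$ is a set $C\subseteq G$ such that $C\,\triangle\,A$ is finite. It is *marked* if some idempotent of $D'$ marks it at $e$.

We write "almost all" for "all but finitely many". Given a perturbation $C$, a vector $v\in KA$ and an element $a\in R$, locality shows that, for almost all $x\in A$,
$$xv\in V_C\qquad\text{and}\qquad (xv)a=xv\,\kappa(a)\quad\text{in }V_C. \tag{$*$}$$

**5.2. Lemma.** *Let $C$ be a perturbation of $A$.*

(i) *There is a $T$ for which both $A$ and $C$ are $T$-unbounded.*

(ii) *There is a nonzero $\xi\in KA$ such that $x\xi$ is an $H$-weight vector of $V_C$ for almost all $x\in A$.*

*Proof.* Let $T_0\subseteq A$ be a finite symmetric set, containing $e$, which generates an infinite subgroup. Put $n=|A\setminus C|$. Choose $T\supseteq T_0^{\,n+1}$ so large that every point of $C\setminus A$ is $T$-adjacent to a point of $C\cap A$. Every point of $A$ starts a $T_0$-ray in $A$, and deleting at most $n$ points from a $T_0$-ray leaves a $T$-ray. This proves (i).

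Apply (3.4) and (4.1) to this $T$. Let $\gamma_0,\gamma_1,\dots$ be a $T_0$-ray in $A\setminus F$, and let $\xi$ be an $H$-component of $\delta_{\gamma_0}$ in $V_{A^\bullet}$. By (4.1), $\xi$ lies in $KA$.

For $x\in A$, consider the $T$-unbounded set $Y=x^{-1}C$. It omits exactly $n$ points of $A$. For almost all $x$, it agrees with $A$ on any prescribed finite set. So, for almost all $x$, the $\gamma_i$ belonging to $Y$ form a $T$-ray in $Y\setminus F$ starting at $\gamma_0$. Also, by (3.2.ii), $\xi$ is an $H$-component of $\delta_{\gamma_0}$ in $V_{Y^\bullet}$. Hence $\xi$ is an $H$-weight vector of $V_Y$, by (4.1). Translating by $x$ gives (ii). $\square$

Marked perturbations exist: $A^\bullet$ is one. For the rest of this section we fix an arbitrary marked perturbation $C$, and a vector $\xi$ as in (5.2.ii).

**5.3. Proposition.**

(i) *One has $\xi\,KA=KA$.*

(ii) *There is a subgroup $A'$ of $H$, not locally finite, such that all nonzero vectors of $V_A$ have $H$-weight $A'$. The map $h\mapsto\kappa(\langle h\rangle)$ induces an isomorphism $KA'\to KA$.*

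(iii) *The assignment $A\mapsto A'$ is a bijection between the subgroups of $G$ and of $H$ which are not locally finite. Its inverse is obtained by interchanging the two groups.*

*Proof.* Choose $T$ such that $C$ is $T$-unbounded, and let $T'$ be an $H$-window for the $[t]$, $t\in T$. Let $x\in A$ be such that $v=x\xi$ is an $H$-weight vector of $V_C$, with weight $Z$, say.

The set $Z$ is $T'$-unbounded. Indeed, if $Z_0$ were a finite $T'$-component, the vectors $v\langle h\rangle$, $h\in Z_0$, would span a nonzero finite-dimensional subspace of $V_C$ invariant under the $\langle s\rangle$, $s\in T'$. It would then be invariant under the $[t]$, $t\in T$, contrary to (2.7).

Now use (4.2) with the groups interchanged. There is a finite set $W'\subseteq H$, independent of $x$, such that $\delta_e\in V'_Z$ is a sum of $G$-weight vectors supported in $W'$. Apply the module map $V'_Z\to V_C$ which sends $\delta_e$ to $v$. Since $v\neq0$, the span of the $v\langle h\rangle$, $h\in W'$, contains a $G$-weight vector of $V_C$. By (3.2.iii), it contains some $\delta_y$. For almost all $x$, this span is contained in $x\xi\,KA$, by $(*)$. So the right ideal $\xi\,KA$ contains a group element, proving (i).

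Applying $(*)$ to the $\eta_h$ shows that $\xi$ is an $H$-weight vector of $V_A$. Let $A'$ be its weight. The augmentation maps $V_A$ onto a one-dimensional module and, by (i), does not annihilate $\xi$. Hence $A'$ is a subgroup.

By (i) again, $V_A$ is spanned by the $\xi\langle h\rangle$ with $h\in A'$, all of which have weight $A'$. So $\kappa(\eta_h)$ is $1$ for $h\in A'$, and $0$ otherwise. Therefore $\kappa=\rho\kappa'$, where $\kappa'\colon R\to KA'$ is the analogue of $\kappa$, and $\rho\colon KA'\to KA$ is a surjective homomorphism with $\rho(h)=\kappa(\langle h\rangle)$. Since $KA$ has a finitely generated subalgebra of infinite dimension, so does $KA'$. Thus $A'$ is not locally finite.

The argument so far may now be applied to $A'$. It gives a subgroup $A''$ of $G$ and a factorization $\kappa'=\rho'\kappa''$, with $\rho'\colon KA''\to KA'$ surjective. Evaluating $\kappa=\rho\rho'\kappa''$ at the $\varepsilon_g$ shows that $A''=A$. Consequently $\rho\rho'$ is the identity, and both maps are isomorphisms. This proves (ii) and (iii). $\square$

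An isomorphism of group algebras need not come from an isomorphism of groups. The one we have just obtained does.

**5.4. Theorem.** *The element $\xi$ is invertible in $KA$, and there are a group isomorphism $\varphi\colon A'\to A$ and nonzero scalars $\lambda_h$ such that*
$$\kappa(\langle h\rangle)=\lambda_h\,\xi^{-1}\varphi(h)\,\xi,\qquad h\in A'.$$

*Proof.* Let $\mathcal B$ be the set of lines $K\xi\kappa(\langle h\rangle)$, for $h\in A'$. By (5.3), they span $KA$, and each generates $KA$ as a right module. Given finitely many of them, their left translates by almost any $x\in A$ are $H$-weight spaces of $V_C$, by $(*)$ and (3.2.i). Distinct lines of $\mathcal B$ are therefore independent, and $KA$ is their direct sum.

Let $g\in A$, and express $g\xi$ as a finite linear combination of vectors $\xi\kappa(\langle h\rangle)$. After left translation by almost any $x$, all of these vectors, $g\xi$ included, are $H$-weight vectors of $V_C$. Since the weight spaces are lines, $g\xi$ is a multiple of a single $\xi\kappa(\langle h\rangle)$. It follows that $A$ permutes $\mathcal B$ by left multiplication.

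This action is free. If $g$ fixes a line, it acts there by a scalar. That line generates $KA$ as a right module, so $g$ acts by the same scalar on all of $KA$, and $g=e$.

Thus $KA$ is a free left $KA$-module, with one generator for each orbit of $A$ in $\mathcal B$. Tensoring with the trivial module shows that there is exactly one orbit. Hence $KA\,\xi=KA$, and $\xi$ is invertible.

For $h\in A'$ there are now unique $\varphi(h)\in A$ and $\lambda_h\ne0$ with $\xi\kappa(\langle h\rangle)=\lambda_h\varphi(h)\xi$. The resulting formula for $\kappa(\langle h\rangle)$ shows that $\varphi$ is a homomorphism. It is surjective because every line $Kg\xi$ belongs to $\mathcal B$. If $\varphi(h)=e$, then $\kappa(\langle h\rangle)$ is a scalar, so $h=e$ by (5.3.ii). $\square$

## 6. The isomorphism problem

Assume that $H$ is not locally finite, and let $A$ be the subgroup of $G$ with $A'=H$. By (5.4), $A$ is isomorphic to $H$. We must decide how large $A$ is in $G$.

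**6.1. Proposition.** *If $H$ is one-ended, then $A=G$.*

*Proof.* Suppose that there is $z\in G\setminus A$. Choose $T$ containing $z$ such that $A$ is $T$-unbounded. For every finite $E\subseteq A$, the set $Y=A\cup Ez$ is $T$-unbounded. Taking $|E|>|B|$, with $B$ as in (3.4), we obtain a marked perturbation $C=Y^\bullet$ such that
$$d:=|C\setminus A|-|A\setminus C|\geq|E|-|B|>0.$$

Take $\xi$ and $\varphi$ as in (5.4) for this $C$. The vectors $v_h=\varphi(h)\xi$, for $h\in H$, form a basis of $KA$. For almost all $h$, the vector $v_h$ is an $H$-weight vector of $V_C$. Call its weight $Z_h$, and define $Z_h$ arbitrarily for the remaining $h$.

Fix $s\in H$. By $(*)$, for almost all $h$ we have $v_h\langle s\rangle=\lambda_sv_{hs}$ in $V_C$, and hence $Z_{hs}=s^{-1}Z_h$. So the function $f(h)=hZ_h$ satisfies $f(hs)=f(h)$ for almost all $h$. The preimage under $f$ of any set is therefore almost invariant, and hence finite or cofinite.

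Some fiber of $f$ must be cofinite. Otherwise all fibers would be finite, and dividing the values of $f$ into two infinite sets would give a preimage which is neither finite nor cofinite. Thus there are a set $Z\subseteq H$ and a finite set $\Gamma\subseteq H$ such that, for $h\notin\Gamma$, the vector $v_h$ lies in $V_C$ and has weight $h^{-1}Z$.

Let $U$ be the span of the $v_h$ with $h\notin\Gamma$. By (3.2.i) and (2.5.i), the module $V_C$ is a sum of one-dimensional weight spaces, each of weight $h^{-1}Z$ for some $h\in Z$. So $U$ has codimension at most $|\Gamma|$ in $V_C$.

On the other hand, $U$ has codimension exactly $|\Gamma|$ in $KA$, and is contained in $V_{A\cap C}$. Its codimension in $V_C$ is therefore $|\Gamma|+d$, a contradiction. $\square$

**6.2. Proposition.** *If $H$ is finitely generated, then $A$ has finite index in $G$.*

*Proof.* Let $S$ be a finite symmetric generating set of $H$, and let $W$ be a $G$-window for the $\langle s\rangle$, $s\in S$. If the index is infinite, choose $z\notin AW$. By locality, the subspace $KA$ of $V_{A\cup\{z\}}$ is invariant under the $\langle s\rangle$, and they act on it as on $V_A$. In particular, $\langle s\rangle\langle s^{-1}\rangle$ acts on it as the identity.

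For $h=s_1\cdots s_n$ with $s_i\in S$, put $f=\eta_{s_1}\eta_{s_1s_2}\cdots\eta_h$. Then
$$\langle s_1\rangle\cdots\langle s_n\rangle=f\langle h\rangle,\qquad \langle s_1\rangle\cdots\langle s_n\rangle\langle s_n^{-1}\rangle\cdots\langle s_1^{-1}\rangle=f .$$
The second identity shows that $f$ fixes $KA$ pointwise. The first then shows that $KA$ is invariant under $\langle h\rangle$. So $KA$ is a submodule of $V_{A\cup\{z\}}$, which is impossible since $\delta_e[z]=\delta_z$. $\square$

We shall use two standard facts about an infinite finitely generated group.

- It has one, two or infinitely many ends, and it has two exactly when it is virtually cyclic [13].
- Its first $\ell^2$-Betti number $\beta$ is finite, and is multiplied by the index on passing to a subgroup of finite index [12]. If there are infinitely many ends, then $\beta>0$ [3].

**6.3. Theorem.** *Let $K$ be a nonzero commutative ring with unit. Let $G$ and $H$ be groups such that $K_{\rm par}(G)\cong K_{\rm par}(H)$ as $K$-algebras, and suppose that $H$ is not locally finite.*

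(i) *Each of $G$ and $H$ is isomorphic to a subgroup of the other.*

(ii) *If $H$ is one-ended, then $G\cong H$.*

(iii) *If $H$ is finitely generated, then each group is isomorphic to a subgroup of finite index in the other. If, in addition, $H$ is not virtually cyclic, then $G\cong H$.*

*Proof.* Reducing modulo a maximal ideal, we may assume that $K$ is a field. We have found a subgroup $A\cong H$ of $G$. So $G$ is not locally finite, and by symmetry there is a subgroup $A_1\cong G$ of $H$. This proves (i), while (ii) is (6.1).

Let $H$ be finitely generated. By (6.2), $A$ has finite index, so $G$ is finitely generated. By (6.2) again, $A_1$ has finite index. If $H$ is not virtually cyclic, then by (ii) we need only consider the case of infinitely many ends. In that case
$$\beta(H)=[G:A]\,\beta(G)=[G:A]\,[H:A_1]\,\beta(H),$$
with $0<\beta(H)<\infty$. Hence $A=G$. $\square$

**6.4. Corollary.** *Every infinite finitely generated torsion-free group is determined by its partial group algebra. For groups which are not locally finite, the partial group algebra determines every property inherited by subgroups, such as commutativity, solvability, amenability and torsion-freeness.*

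*Proof.* The only infinite torsion-free virtually cyclic group is $\mathbb Z$, and it is isomorphic to all of its infinite subgroups. Both statements therefore follow from (6.3). $\square$

## 7. Virtually cyclic groups

Let $G$ be infinite and virtually cyclic. It has a largest finite normal subgroup $N$, and $G/N$ is infinite cyclic or infinite dihedral [13]. In either case $G/N$ has a Cayley graph which is a line. So $G/N$ admits an *ordering*, by which we mean a total order, isomorphic to that of $\mathbb Z$, which every left translation either preserves or reverses.

Fix an ordering. Put $o(g)=1$ if $g$ preserves it, and $o(g)=-1$ otherwise. For $g\notin N$, put $\operatorname{sgn}(g)=1$ if $gN>N$, and $\operatorname{sgn}(g)=-1$ otherwise. Then
$$\operatorname{sgn}(g^{-1})=-o(g)\operatorname{sgn}(g).$$

**7.1. Definition.** A *gap* is a set of the form $Ng\cup Ng^{-1}$, with $g\notin N$. An *isomorphism* of gaps is a bijection which preserves $\operatorname{sgn}$, commutes with inversion, and commutes with left and right multiplication by $N$.

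The gaps form a partition of $G\setminus N$.

**7.2. Lemma.** *There are finitely many isomorphism classes of gaps, and each class is infinite. The number $c(G)$ of classes does not depend on the ordering.*

*Proof.* There are finitely many classes because a gap has at most $2|N|$ elements.

Let $u$ generate an infinite cyclic normal subgroup of $G$ which centralizes $N$. Then $g^{-1}ug=u^{o(g)}$ for all $g$. Given $g\notin N$, there are infinitely many $j$ with $gu^j\notin N$ and $\operatorname{sgn}(gu^j)=\operatorname{sgn}(g)$. For such $j$, consider the rules
$$y\mapsto yu^j,\qquad y^{-1}\mapsto(yu^j)^{-1},\qquad y\in Ng.$$
If $o(g)=1$, they concern two different cosets. If $o(g)=-1$, they concern the same coset and agree, since $(yu^j)^{-1}=y^{-1}u^j$. In both cases they define an isomorphism from the gap of $g$ onto that of $gu^j$. So each class is infinite.

The set $\{g:\operatorname{sgn}(g)=1\}$ is almost invariant, and is neither finite nor cofinite. Since $G$ has two ends, another ordering gives the same set or its complement, up to finitely many elements. As all classes are infinite, their number is unaffected. $\square$

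**7.3. Theorem.** *Let $G$ and $H$ be infinite virtually cyclic groups, each isomorphic to a subgroup of the other. Then $K_{\rm par}(G)\cong K_{\rm par}(H)$ for every $K$, and $C^*_p(G)\cong C^*_p(H)$.*

*Proof.* Regard $H$ as a subgroup of $G$. The infinite subgroup $H/(H\cap N)$ of $G/N$ has no nontrivial finite normal subgroup. So $H\cap N$ is the largest finite normal subgroup of $H$. The opposite embedding shows that this subgroup has at least $|N|$ elements, and hence $N\subseteq H$.

The ordering of $G/N$ restricts to an ordering of $H/N$, and the gaps of $H$ are gaps of $G$. Thus $c(H)\leq c(G)$, and by symmetry equality holds. By (7.2), every class of gaps occurs countably infinitely often in each group. We can therefore find a bijection $\sigma\colon G\to H$ which is the identity on $N$ and maps gaps isomorphically onto gaps. It preserves $\operatorname{sgn}$ and $o$, and satisfies
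$$\sigma(ngn')=n\sigma(g)n',\qquad \sigma(g^{-1})=\sigma(g)^{-1},\qquad n,n'\in N.$$

Given $Y\in X_G$, list the cosets of $N$ which meet $Y$ in increasing order. Call $x,y\in Y$ *neighbors* if they lie in the same coset or in consecutive cosets of this list. There is a unique map $\psi_Y\colon Y\to H$ such that $\psi_Y(e)=e$ and
$$\psi_Y(x)^{-1}\psi_Y(y)=\sigma(x^{-1}y)\quad\text{for all neighbors }x,y .$$
To construct it, choose one point of $Y$ in each coset of the list, including $e$. Define $\psi_Y$ successively on these points, and extend by $\psi_Y(xn)=\psi_Y(x)n$.

By induction along the list, $o(\psi_Y(x))=o(x)$. Moreover, $yN>xN$ holds exactly when $o(x)\operatorname{sgn}(x^{-1}y)=1$. It follows that $\psi_Y$ preserves the order of cosets and is injective. Put $Y'=\psi_Y(Y)$. The same construction, applied to $\sigma^{-1}$ and $Y'$, gives the inverse of $\psi_Y$. Hence $Y\mapsto Y'$ is a bijection from $X_G$ onto $X_H$. We use $\psi_Y$ to identify $V_Y$ with $V'_{Y'}$ as $K$-modules.

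For $g\in G$, let $I(g)$ be the finite union of the cosets from $N$ to $gN$ inclusive, and use the same notation in $H$. For each $E\subseteq I(g)$ containing $e$ and $g$, put $h_E=\psi_E(g)$. Let $f_E\in K_{\rm par}(H)$ be the characteristic function of
$$\{Z\in X_H:Z\cap I(h_E)=E'\}.$$

Let $x\in Y$ and $x'=\psi_Y(x)$. By uniqueness, $\psi_{x^{-1}Y}(w)=x'^{-1}\psi_Y(xw)$ for $w\in x^{-1}Y$. Since all these maps and their inverses preserve the order of cosets,
$$x^{-1}Y\cap I(g)=E\quad\Longleftrightarrow\quad x'^{-1}Y'\cap I(h_E)=E',$$
and in that case $\psi_Y(xg)=x'h_E$. Therefore $[g]$ acts on every $V_Y$ as $\sum_Ef_E\langle h_E\rangle$ acts on $V'_{Y'}$.

By symmetry, the two partial group algebras have the same image in $\prod_Y\operatorname{End}_K(V_Y)$. Both act faithfully, by (2.3.ii), so they are isomorphic.

For $K=\mathbb C$, make the basis of each $V_Y$ orthonormal. Both actions are then $*$-representations. The isomorphism thus preserves adjoints, and extends to the enveloping $C^*$-algebras. $\square$

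Combining (6.3) and (7.3), we obtain the classification announced in the introduction.

**7.4. Corollary.** *Let $H$ be an infinite finitely generated group and let $G$ be any group. Then $K_{\rm par}(G)\cong K_{\rm par}(H)$ if and only if either $G\cong H$, or both groups are virtually cyclic and each embeds in the other.*

The second alternative does occur for non-isomorphic groups. Following the pattern of Baumslag's examples [2], let
$$G_r=\langle\, n,t\mid n^{11}=e,\ tnt^{-1}=n^r\,\rangle .$$
The subgroup $\langle n,t^2\rangle$ of $G_3$ is isomorphic to $G_9$. The subgroup $\langle n,t^3\rangle$ of $G_9$ is isomorphic to $G_3$, because $9^3\equiv3\pmod{11}$. However, $\langle n\rangle$ is the torsion subgroup of $G_r$, and the two generators of the quotient act on it by the exponents $r^{\pm1}$. Since $9\not\equiv3^{\pm1}\pmod{11}$, the groups $G_3$ and $G_9$ are not isomorphic. By (7.3), they have the same partial group algebra over every ring, and the same partial group $C^*$-algebra.

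Three questions remain open here. We have not classified the partial group algebras of infinite locally finite groups. For groups with infinitely many ends which are not finitely generated, we have obtained only the mutual embeddings of (6.3.i). Finally, our rigidity arguments depend on the existence of finite windows, so they do not decide whether (6.3) holds for arbitrary isomorphisms of partial group $C^*$-algebras.

## References

[1] P. Ara, J. Bosa, R. Hazrat and A. Sims, "Reconstruction of graded groupoids from graded Steinberg algebras", *Forum Math.* **29** (2017), 1023–1037.

[2] G. Baumslag, "Residually finite groups with the same finite images", *Compositio Math.* **29** (1974), 249–252.

[3] M. E. B. Bekka and A. Valette, "Group cohomology, harmonic functions and the first $L^2$-Betti number", *Potential Anal.* **6** (1997), 313–326.

[4] M. Boyle, D. Lind and D. Rudolph, "The automorphism group of a shift of finite type", *Trans. Amer. Math. Soc.* **306** (1988), 71–114.

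[5] N.-P. Chung and Y. Jiang, "Continuous cocycle superrigidity for shifts and groups with one end", arXiv:1603.00114.

[6] D. B. Cohen, "Continuous cocycle superrigidity for the full shift over a finitely generated torsion group", arXiv:1706.03743.

[7] W. Dicks and M. J. Dunwoody, "Groups acting on graphs", Cambridge University Press, 1989.

[8] M. Dokuchaev, "Recent developments around partial actions", *São Paulo J. Math. Sci.* **13** (2019), 195–247.

[9] M. Dokuchaev, R. Exel and P. Piccione, "Partial representations and partial group algebras", *J. Algebra* **226** (2000), 505–532.

[10] M. Dokuchaev and C. Polcino Milies, "Isomorphisms of partial group rings", *Glasgow Math. J.* **46** (2004), 161–168.

[11] R. Exel, "Partial actions of groups and actions of inverse semigroups", *Proc. Amer. Math. Soc.* **126** (1998), 3481–3494.

[12] W. Lück, "$L^2$-invariants: theory and applications to geometry and $K$-theory", Springer, 2002.

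[13] P. Scott and T. Wall, "Topological methods in group theory", in *Homological group theory*, London Math. Soc. Lecture Note Ser. **36** (1979), 137–203.

[14] J. Špakula and R. Willett, "On rigidity of Roe algebras", *Adv. Math.* **249** (2013), 289–310.

[15] B. Steinberg, "A groupoid approach to discrete inverse semigroup algebras", *Adv. Math.* **223** (2010), 689–727.

[16] B. Steinberg, "Diagonal-preserving isomorphisms of étale groupoid algebras", *J. Algebra* **518** (2019), 412–439.

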